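\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\normalsize\scshape\centering}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pac}{\mathscr{P}_2^{\rm ac}(M)}

\title{\large\bf A short proof of the entropic characterization of lower
\boldmath$N$-weighted Ricci curvature bounds with \boldmath$\varepsilon$-range}
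\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuwae--Sakurai that a lower $N$-weighted Ricci curvature bound with $\eps$-range is equivalent to the twisted curvature-dimension condition. Both directions are read off from one identity along a geodesic, with no Taylor expansion, Brunn--Minkowski inequality or diameter bound. We also show that the restriction $\eps\neq0$ in their theorem cannot be removed.
\end{abstract}

\section{Introduction}

This note contains a simplified proof of the main theorem of Kuwae--Sakurai \cite{KS}, which describes lower $N$-weighted Ricci curvature bounds with $\eps$-range through the behavior of entropies along Wasserstein geodesics.

\subsection{Background}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\geq2$ with distance $d$, and $\m:=e^{-f}{\rm vol}_g$ with $f\in C^\infty(M)$. For $N\in\,]-\infty,1]\cup[n,+\infty]$, the \emph{$N$-weighted Ricci curvature} is
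\[
\Ric_f^N:=\Ric_g+\nabla^2f-\frac{df\otimes df}{N-n}.
\]
Terms with denominator $N-n$ are read as $0$ when $N=n$ or $N=+\infty$, and $f$ is required to be constant when $N=n$.

Constant lower bounds are the classical object of study for $N\geq n$. Bounds that depend on $f$ were introduced by Wylie--Yeroshkin \cite{WY} for $N=1$ and by Kuwae--Li \cite{KL} for $N\leq1$. Lu--Minguzzi--Ohta \cite{LMO} placed these in one family, indexed by a parameter in the \emph{$\eps$-range}
\begin{equation}\label{eq:range}
\eps=0\ \text{ if }N=1,\qquad \eps\in\R\ \text{ if }N=n,\qquad \eps^2<\eps_0:=\frac{N-1}{N-n}\ \text{ otherwise},
\end{equation}
where $\eps_0:=1$ for $N=+\infty$. Put
\[
c:=\begin{cases}(n-1)^{-1}&\text{if }N=1,n,\\ (n-1)^{-1}(1-\eps^2/\eps_0)&\text{otherwise},\end{cases}
\qquad a:=\frac{1-\eps}{n-1},\qquad p:=\frac{c}{c+1}.
\]
Then $c>0$ and $0<p<1$. For $\kappa\in\R$, their curvature condition is
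\begin{equation}\label{eq:curv}
\Ric_f^N\geq c^{-1}\kappa\,e^{-4af}g.
\end{equation}
It was characterized by optimal transport by Sturm \cite{St} and Lott--Villani \cite{LV} for $N\in[n,+\infty[$ and $\eps=1$, by Sakurai \cite{Sa} for $N=1$, and by Kuwae--Sakurai \cite{KS} in the generality below.

\subsection{Main results}

We fix $\kappa$, $N$ and $\eps$, and recall the definitions of \cite{KS} in lighter notation. Let $\mathcal{DC}_{N,\eps}$ consist of the continuous convex functions $U:[0,+\infty[\,\to\R$ with $U(0)=0$ for which $\varphi_U(r):=r^{1/p}U(r^{-1/p})$ is convex on $]0,+\infty[$. It contains $H(r):=p^{-1}r(1-r^{-p})$. We write $\Pac$ for the set of absolutely continuous probability measures with finite second moment, and $U_\m(\mu):=\int_MU(\rho)\,\d\m$ for $\mu=\rho\,\m\in\Pac$.

Let $\s_\kappa$ solve $\s_\kappa''+\kappa\,\s_\kappa=0$ with $\s_\kappa(0)=0$ and $\s_\kappa'(0)=1$. Put $C_\kappa:=\pi/\sqrt\kappa$ for $\kappa>0$, and $C_\kappa:=+\infty$ for $\kappa\leq0$. The \emph{re-parametrized distances} and the \emph{twisted coefficients} are
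\[
d_t(x,y):=\inf_\gamma\int_0^{t\,d(x,y)}e^{-2af(\gamma(\xi))}\,\d\xi,\qquad
\beta_t(x,y):=\left(\frac{\s_\kappa(d_t(x,y))}{t\,\s_\kappa(d_1(x,y))}\right)^{1/c},
\]
where $\gamma$ runs over the unit speed minimal geodesics from $x$ to $y$. The formula for $\beta_t$ applies when $0<d_1(x,y)<C_\kappa$. One sets $\beta_t(x,x):=1$, and $\beta_t:=+\infty$ in the remaining case.

\begin{defn}[\cite{KS}]
The condition ${\rm TwCD}(\kappa,N,\eps)$ for $(M,d,\m)$ requires that
\begin{align}\label{eq:TwCD}
U_\m(\mu_t)\leq{}&(1-t)\int_{M^2}U\left(\frac{\rho_0(x)}{\beta_{1-t}(y,x)}\right)\frac{\beta_{1-t}(y,x)}{\rho_0(x)}\,\pi(\d x\d y)\\
&+t\int_{M^2}U\left(\frac{\rho_1(y)}{\beta_t(x,y)}\right)\frac{\beta_t(x,y)}{\rho_1(y)}\,\pi(\d x\d y)\notag
\end{align}
for all $\mu_i=\rho_i\,\m\in\Pac$ $(i=0,1)$, all $t\in\,]0,1[$, and all $U\in\mathcal{DC}_{N,\eps}$ for which the two sides are defined. Here $\pi$ is the optimal coupling of $(\mu_0,\mu_1)$ for the cost $d^2$, and $(\mu_t)_{t\in[0,1]}$ is the $L^2$-Wasserstein geodesic between them. The condition ${\rm TwCD_{rel}}(\kappa,N,\eps)$ requires this only for $U=H$, in which case both sides are always defined since $H(r)/r\leq p^{-1}$.
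\end{defn}

The result that we reprove is \cite[Theorem 1.6 and Corollary 1.9]{KS}.

\begin{thm}\label{thm:main}
Let $\kappa\in\R$, $N\in\,]-\infty,1]\cup[n,+\infty]$, and let $\eps$ satisfy \eqref{eq:range}. Consider the statements:
\begin{enumerate}
\item[\rm(i)] $\Ric_f^N\geq c^{-1}\kappa\,e^{-4af}g$;
\item[\rm(ii)] ${\rm TwCD}(\kappa,N,\eps)$ holds;
\item[\rm(iii)] ${\rm TwCD_{rel}}(\kappa,N,\eps)$ holds.
\end{enumerate}
Then {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(iii)}. If $\eps\neq0$ or $N\in\{1,n\}$, then all three are equivalent.
\end{thm}

Whether the last hypothesis is needed is left open in \cite[Remark 1.7]{KS}. It is needed.

\begin{cor}\label{cor:zero}
For $\eps=0$ and every $N$, each of {\rm(ii)} and {\rm(iii)} is equivalent to $\Ric_f^1\geq(n-1)\kappa\,e^{-\frac{4f}{n-1}}g$. If $N\neq1,n$ and $\kappa\leq0$, this does not imply {\rm(i)}.
\end{cor}

The main simplification concerns (iii) $\Rightarrow$ (i). Following \cite{St} and \cite{Oh}, the proof in \cite{KS} derives a Brunn--Minkowski inequality, applies it to two shrinking balls, bounds the volume of their set of midpoints, and compares second order expansions of all the quantities involved. (On the difficulty of estimating midpoint sets, see \cite{MPR}.) We use none of these steps. The proof of (i) $\Rightarrow$ (ii) loses something in only three places: the Riccati inequality, the concavity of the Jacobian in the direction of motion, and H\"older's inequality. The first loss is governed by the transverse part of the Hessian of the potential, and the other two by its longitudinal part. These parts can be prescribed independently. We choose them so that the first loss vanishes at the initial point and the other two vanish exactly. Where (i) fails, the same argument then yields the opposite strict inequality.

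For (i) $\Rightarrow$ (ii) we keep the splitting of the Jacobian used in \cite{St}, \cite{Sa} and \cite{KS}. The Bonnet--Myers type theorem quoted in \cite{KS} is no longer needed, and the cases $N=1,n$, which are referred there to earlier papers, are covered at the same time. Apart from textbook Riemannian geometry, we quote only Theorem \ref{thm:OT}, which involves no curvature assumption.

Several ingredients have precedents. The time change and the completed square in Lemma \ref{lem:Riccati} come from \cite{WY}, \cite{LMO} and \cite[Lemma 3.3]{KS}. Testing with a smooth potential of prescribed Hessian is a standard device for the classical curvature-dimension condition \cite{LV}, \cite{Vi}, and Magnabosco--Portinale--Rossi \cite{MPR} combine it with a reversed ODE comparison. Adjusting the longitudinal stretch to make H\"older's inequality sharp is an idea of Cavalletti--Sturm \cite[Theorem 4.3]{CS}, used also by Cavalletti--Mondino \cite{CM}. Our contribution is to see that, together, these devices remove all the expansions from the twisted setting.

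\section{Preliminaries}

\subsection{Optimal transport theory}

For a function $\psi$ on an open subset of $M$, put $F_t(z):=\exp_z(t\nabla\psi(z))$. Suppose that $\psi$ is twice differentiable at $x$, possibly only in the sense of Alexandrov. Along $\gamma(t):=F_t(x)$, take a parallel orthonormal frame $e_1,\dots,e_n$ with $\dot\gamma=|\dot\gamma|e_n$. Let $R(t)$ be the matrix of the Jacobi operator $R(\cdot,\dot\gamma)\dot\gamma$. It is symmetric, $Re_n=0$, and $\tr R=\Ric_g(\dot\gamma)$. The differential $(dF_t)_x$ is represented by the solution $A(t)$ of
\[
A''+RA=0,\qquad A(0)=I,\qquad A'(0)=\nabla^2\psi(x),
\]
and we set $J_t(x):=e^{f(x)-f(\gamma(t))}\det A(t)$. We call $x$ \emph{regular} if, in addition, $\gamma$ is the only minimal geodesic from $x$ to $F_1(x)$ and $\det A>0$ on $[0,1]$.

The following is the basic structure theorem for optimal maps (see \cite{Mc}, \cite[Sections 4 and 5]{CMS}, and for non-compact supports \cite{FG}, \cite[Theorems 8.7 and 11.1]{Vi}).

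\begin{thm}\label{thm:OT}
Any $\mu_0,\mu_1\in\Pac$ have a unique optimal coupling $\pi$ and are joined by a unique Wasserstein geodesic $(\mu_t)$. There is a locally semi-convex function $\psi$ on an open set of full $\mu_0$-measure such that $\pi=(F_0\times F_1)_\sharp\mu_0$, $\mu_t=(F_t)_\sharp\mu_0$, and $\mu_0$-almost every point is regular. For each $t\in[0,1]$, the measure $\mu_t$ has a density $\rho_t$ with respect to $\m$, and
\begin{equation}\label{eq:MA}
\rho_0(x)=\rho_t(F_t(x))\,J_t(x)\qquad\text{for $\mu_0$-almost every $x$.}
\end{equation}
\end{thm}

To produce optimal maps, we use an elementary local criterion (cf.\ \cite[Theorem 13.5]{Vi}).

\begin{lem}\label{lem:local}
Let $\psi$ be smooth near $x$, and put $y:=F_1(x)$. Assume that
\begin{equation}\label{eq:local}
|\nabla\psi(x)|<{\rm inj}(x),\qquad \nabla^2\bigl(\psi+\tfrac12d(\cdot,y)^2\bigr)(x)>0,
\end{equation}
where ${\rm inj}$ is the injectivity radius. Then for every sufficiently small ball $B$ centered at $x$ and every probability measure $\mu$ on $B$, the coupling $(F_0\times F_1)_\sharp\mu$ is optimal.
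\end{lem}

\begin{proof}
The function $G(z,z'):=\psi(z)+\frac12d(z,z')^2$ is smooth near $(x,y)$. If $B$ is small, then $B$ is convex and $G(\cdot,z')$ is convex on $B$ for every $z'\in F_1(B)$. For $z\in B$, the gradient of $G(\cdot,F_1(z))$ at $z$ is $\nabla\psi(z)-\exp_z^{-1}F_1(z)=0$, so $z$ minimizes this function on $B$. Hence every coupling $\pi'$ of $\mu$ and $\nu:=(F_1)_\sharp\mu$ satisfies
\[
\int G\,\d\pi'\geq\int\inf_BG(\cdot,z')\,\nu(\d z')=\int G(z,F_1(z))\,\mu(\d z).
\]
Subtracting $\int\psi\,\d\mu$ gives the claim.
\end{proof}

\subsection{One-dimensional comparison}

We need Sturm's comparison principle in both directions (cf.\ \cite[Theorem 14.28]{Vi}).

\begin{lem}\label{lem:Green}
Let $K\in\R$ and $0<r<\ell$, and let $u\in C^2([0,\ell])$ be positive. Put
\[
\Delta:=\s_K(\ell-r)\,u(0)+\s_K(r)\,u(\ell)-\s_K(\ell)\,u(r).
\]
If $u''+Ku\leq0$, then $\ell<C_K$ and $\Delta\leq0$. If $u''+Ku>0$ and $\ell<C_K$, then $\Delta>0$.
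\end{lem}

\begin{proof}
Integration by parts on $[0,r]$ and on $[r,\ell]$, together with the addition formula for $\s_K$, gives
\[
\Delta=\int_0^\ell\s_K(\min\{r,\xi\})\,\s_K(\ell-\max\{r,\xi\})\,(u''+Ku)(\xi)\,\d\xi.
\]
If $\ell\leq C_K$, the kernel is positive for $0<\xi<\ell$, and both assertions on the sign of $\Delta$ follow. Now let $u''+Ku\leq0$ and suppose $\ell\geq C_K$. Restricting $u$, we may take $\ell=C_K$ and $r=\ell/2$. Then $\s_K(\ell)=0$ forces $\Delta>0$, a contradiction.
\end{proof}

\section{Key inequalities}

This section is concerned with the inequality
\begin{equation}\label{eq:Jac}
J_t(x)^p\geq(1-t)\,\beta_{1-t}(y,x)^p+t\,\beta_t(x,y)^p\,J_1(x)^p,\qquad y:=F_1(x).
\end{equation}
We show that it detects the curvature bound (for the first part, cf.\ \cite[Proposition 3.1]{KS}).

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}
\item[\rm(1)] If \eqref{eq:curv} holds, then at every regular point $x$ of any $\psi$ we have $d_1(x,y)<C_\kappa$, and \eqref{eq:Jac} holds for all $t\in\,]0,1[$.
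\item[\rm(2)] Assume $\eps\neq0$ or $N\in\{1,n\}$. If \eqref{eq:curv} fails at $x$, then there is a smooth function $\psi$ near $x$ satisfying \eqref{eq:local} such that $x$ is regular, $0<d_1(x,y)<C_\kappa$, and \eqref{eq:Jac} fails for $t=1/2$.
\end{enumerate}
\end{prop}

\subsection{A Riccati identity}

Let $x$ be a regular point of $\psi$. In this subsection $f$ stands for $f\circ\gamma$, and primes denote derivatives in $t$. The matrix $S:=A'A^{-1}$ solves $S'+S^2+R=0$. It is symmetric, since its transpose solves the same initial value problem. Define
\[
L(t):=\exp\int_0^tS_{nn}\,\d\xi,\qquad D(t):=\left(\frac{J_t(x)}{L(t)}\right)^{c},\qquad s(t):=\int_0^te^{-2af}\,\d\xi.
\]
Thus $L(0)=D(0)=1$ and $J_t(x)^p=L(t)^pD(t)^{1-p}$. With $h:=\sum_{i<n}S_{ii}$ and $w:=h-f'$, the formula $(\log\det A)'=\tr S$ gives $D'=cwD$. We introduce two non-negative functions,
\[
T:=\sum_{i<n}\Bigl|Se_i-\frac{h}{n-1}e_i\Bigr|^2,\qquad
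Q:=\begin{cases}0&\text{if }N=1,n,\\[1mm] \dfrac{(\eps w+\eps_0f')^2}{(n-1)\eps_0}&\text{otherwise},\end{cases}
\]
and put
\[
\E:=\Ric_f^N(\dot\gamma)-c^{-1}\kappa\,e^{-4af}|\dot\gamma|^2+T+Q,\qquad K:=\kappa|\dot\gamma|^2.
\]

\begin{lem}\label{lem:Riccati}
The function $L$ is concave in $t$. As a function of $s$, $D$ satisfies
\begin{equation}\label{eq:identity}
\frac{\d^2D}{\d s^2}+KD=-c\,e^{4af}D\,\E.
\end{equation}
\end{lem}

\begin{proof}
The diagonal entries of the Riccati equation are $S_{ii}'=-|Se_i|^2-R_{ii}$. For $i=n$ we get $L''/L=S_{nn}^2-|Se_n|^2\leq0$. Summing over $i<n$ gives $h'=-T-h^2/(n-1)-\Ric_g(\dot\gamma)$, that is,
\[
-w'=\Ric_f^N(\dot\gamma)+T+\frac{(w+f')^2}{n-1}+\frac{(f')^2}{N-n}.
\]
The last two terms add up to $cw^2+2awf'+Q$. For $N\neq1,n$, this follows from
\[
\frac1{n-1}-c=\frac{\eps^2}{(n-1)\eps_0},\qquad \frac1{n-1}-a=\frac{\eps}{n-1},\qquad \frac1{n-1}+\frac1{N-n}=\frac{\eps_0}{n-1}.
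\]
For $N=1$ it follows from $a=c=(n-1)^{-1}$, and for $N=n$ from $f'=0$ and $c=(n-1)^{-1}$. Since $\d/\d s=e^{2af}\d/\d t$, we conclude that
\[
\frac{\d^2D}{\d s^2}=c\,e^{4af}D\,(w'+2awf'+cw^2)=-c\,e^{4af}D\,\bigl(\Ric_f^N(\dot\gamma)+T+Q\bigr).\qedhere
\]
\end{proof}

\subsection{Jacobian inequalities}

Put $\ell:=s(1)$. Since $\gamma$ is the only minimal geodesic from $x$ to $y$,
\[
d_t(x,y)=|\dot\gamma|\,s(t),\qquad d_{1-t}(y,x)=|\dot\gamma|\,(\ell-s(t)).
\]
In particular, $d_1(x,y)<C_\kappa$ if and only if $\ell<C_K$. When this holds, set
\[
\sigma_0:=\frac{\s_K(\ell-s(t))}{\s_K(\ell)},\qquad \sigma_1:=\frac{\s_K(s(t))}{\s_K(\ell)}.
\]
As $\s_\kappa(|\dot\gamma|r)=|\dot\gamma|\,\s_K(r)$, we have $\beta_{1-t}(y,x)^c=\sigma_0/(1-t)$ and $\beta_t(x,y)^c=\sigma_1/t$. These formulas remain true for $x=y$, where $K=0$ and $s$ is linear. Because $p/c=1-p$, the inequality \eqref{eq:Jac} is the same as
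\begin{equation}\label{eq:split}
L(t)^pD(t)^{1-p}\geq(1-t)^p\sigma_0^{1-p}+\bigl(tL(1)\bigr)^p\bigl(\sigma_1D(1)\bigr)^{1-p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key}]
(1) By \eqref{eq:curv} we have $\E\geq0$. Lemmas \ref{lem:Riccati} and \ref{lem:Green} yield $\ell<C_K$ and
\[
L(t)\geq(1-t)+tL(1),\qquad D(t)\geq\sigma_0+\sigma_1D(1).
\]
Now \eqref{eq:split} is H\"older's inequality.

(2) Let $v\in T_xM$ be a unit vector with $\Ric_f^N(v)<c^{-1}\kappa\,e^{-4af(x)}$. If $N\in\{1,n\}$, put $\lambda:=0$. Otherwise $\eps\neq0$, and we define $\lambda$ by
\[
\eps\bigl((n-1)\lambda-df(v)\bigr)+\eps_0\,df(v)=0.
\]
Fix an orthonormal basis of $T_xM$ with $e_n=v$. For $\delta,k>0$ to be chosen, let $\psi$ be a quadratic polynomial in normal coordinates at $x$ with
\[
\nabla\psi(x)=\delta v,\qquad \nabla^2\psi(x)=\diag(\delta\lambda,\dots,\delta\lambda,\,k-1).
\]
Since $R$ is symmetric and $Re_n=0$, the Jacobi equation splits:
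\[
A(t)=\diag\bigl(P(\delta t),\,1+(k-1)t\bigr).
\]
Here $P$ is the solution of the Jacobi equation normal to the unit speed geodesic $r\mapsto\exp_x(rv)$ with $P(0)=I$ and $P'(0)=\lambda I$. It depends on neither $\delta$ nor $k$. As long as $\det P>0$ on $[0,\delta]$, it follows that $L(t)=1+(k-1)t$, that $D$ is independent of $k$, and that $\E(t)=\delta^2E(\delta t)$ for a continuous function $E$ independent of $\delta$ and $k$. Our choice of $\lambda$ gives $T(0)=Q(0)=0$, so
\[
E(0)=\Ric_f^N(v)-c^{-1}\kappa\,e^{-4af(x)}<0.
\]

We first choose $\delta$. The point $y=\exp_x(\delta v)$ is independent of $k$. For small $\delta$, the Hessian of $\frac12d(\cdot,y)^2$ at $x$ has $v$ as an eigenvector with eigenvalue $1$, and it tends to $g$ as $\delta\to0$. Hence we can fix $\delta<{\rm inj}(x)$ so small that $\det P>0$ and $E<0$ on $[0,\delta]$, that $d_1(x,y)<C_\kappa$, and that the Hessian in \eqref{eq:local} is positive definite on $v^\perp$. Its remaining eigenvalue is $k$. So for \emph{every} $k>0$, the point $x$ is regular and \eqref{eq:local} holds. Moreover $\E<0$, and Lemmas \ref{lem:Riccati} and \ref{lem:Green} give, with $t=1/2$,
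\[
D(1/2)<\sigma_0+\sigma_1D(1).
\]

The numbers $\sigma_0$, $\sigma_1$ and $D(1)$ do not depend on $k$, so we may now take
\[
k:=\sigma_1D(1)/\sigma_0.
\]
Then $L(1)=k$, and the right hand side of \eqref{eq:split} at $t=1/2$ equals
\[
2^{-p}\sigma_0^{1-p}(1+k)=\Bigl(\frac{1+k}2\Bigr)^p\bigl(\sigma_0+\sigma_1D(1)\bigr)^{1-p}>L(1/2)^pD(1/2)^{1-p}.
\]
Thus \eqref{eq:Jac} fails.
\end{proof}

\section{Displacement convexity}

It remains to integrate Proposition \ref{prop:key}. The implication (ii) $\Rightarrow$ (iii) holds because $H\in\mathcal{DC}_{N,\eps}$.

\subsection{From the curvature bound to convexity}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(i)} $\Rightarrow$ {\rm(ii)}]
Given $\mu_0,\mu_1\in\Pac$ and $t\in\,]0,1[$, take $\psi$ from Theorem \ref{thm:OT}. Dividing \eqref{eq:Jac} by $\rho_0(x)^p$ and using \eqref{eq:MA}, we obtain
\[
\rho_t(F_t(x))^{-p}\geq(1-t)\left(\frac{\rho_0(x)}{\beta_{1-t}(y,x)}\right)^{-p}+t\left(\frac{\rho_1(y)}{\beta_t(x,y)}\right)^{-p}
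\]
for $\mu_0$-almost every $x$, where $y=F_1(x)$. Let $U\in\mathcal{DC}_{N,\eps}$. The function $\varphi_U$ is convex, and it is non-increasing because $\varphi_U(r^{-p})=U(r)/r$ is non-decreasing in $r$. Apply $\varphi_U$ to the last display, use its convexity, and integrate against $\mu_0$. The left hand side becomes $\int_MU(\rho_t)\rho_t^{-1}\,\d\mu_t=U_\m(\mu_t)$, and we arrive at \eqref{eq:TwCD}.
\end{proof}

\subsection{From convexity to the curvature bound}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(iii)} $\Rightarrow$ {\rm(i)}]
Assume $\eps\neq0$ or $N\in\{1,n\}$, and suppose that (i) fails at $x$. Take $\psi$ from Proposition \ref{prop:key}\,(2). Pairs of points near $(x,y)$ are joined by a unique minimal geodesic, which depends smoothly on the pair. Hence
\[
\Phi(z):=\tfrac12\beta_{1/2}(F_1(z),z)^p+\tfrac12\beta_{1/2}(z,F_1(z))^pJ_1(z)^p-J_{1/2}(z)^p
\]
is continuous near $x$, and $\Phi(x)>0$. Choose a ball $B$ centered at $x$ so small that Lemma \ref{lem:local} applies, $\Phi>0$ on $B$, the geodesics $(F_t(z))_{t\in[0,1]}$ with $z\in B$ are minimal, and $F_{1/2}$ and $F_1$ are diffeomorphisms from $B$ onto their images.

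Let $\mu_0:=\m(B)^{-1}\m|_B$ and $\mu_t:=(F_t)_\sharp\mu_0$. Then $\mu_0,\mu_1\in\Pac$, their optimal coupling is $(F_0\times F_1)_\sharp\mu_0$, and $(\mu_t)$ is the Wasserstein geodesic between them. The change of variables formula gives $\rho_t(F_t(z))J_t(z)=\m(B)^{-1}$ for $z\in B$ and $t=1/2,1$. Since $H(r)/r=p^{-1}(1-r^{-p})$, the left hand side of \eqref{eq:TwCD} with $U=H$ and $t=1/2$ exceeds the right hand side by
\[
\frac{\m(B)^p}{p}\int_B\Phi\,\d\mu_0>0.
\]
So (iii) fails.
\end{proof}

\begin{remark}
The proof uses (iii) only for $t=1/2$, with $\mu_0$ the normalized restriction of $\m$ to a small ball and $\mu_1$ its image under a diffeomorphism.
\end{remark}

\subsection{The case $\eps=0$}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
For $\eps=0$ we have $a=c=(n-1)^{-1}$ for every $N$. Hence $\mathcal{DC}_{N,0}$, $H$ and $\beta_t$ do not depend on $N$, and neither do (ii) and (iii). The first assertion is therefore Theorem \ref{thm:main} with $N=1$.

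For the second, we use a warped product of the type appearing in Wylie's splitting theorem \cite{Wy}. Let $M=\R\times\R^{n-1}$ carry the hyperbolic metric $g=dr^2+e^{2r}g_{\R^{n-1}}$, and let $f:=(n-1)r$. From $\Ric_g=-(n-1)g$ and $\nabla^2r=g-dr^2$ we get
\[
\Ric_f^1=0,\qquad \Ric_f^N=-(n-1)\,\eps_0\,dr^2\quad(N\neq1,n).
\]
For $\kappa\leq0$, the first equality shows that (ii) and (iii) hold. Since $\eps_0>0$, the second shows that $\Ric_f^N(\partial_r)<(n-1)\kappa\,e^{-4r}$ for large $r$, so (i) fails.
\end{proof}

\end{document}
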